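\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,booktabs,cite}
\def\hc{\text{h.c.}}
\def\BR{\text{BR}}
\def\tr{\text{tr}\,}

\begin{document}

\begin{center}
{\Large\bf Resonant Higgs lepton flavor violation\\[1mm] in Two Higgs Doublet Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The general Two Higgs Doublet Model (2HDM) allows $h\to\tau\mu$ at the LHC limit. In contrast, $\mu\to e\gamma$ closes the $e\mu$ channel, except near a known blind spot where a second scalar is almost degenerate with the Higgs boson. We solve this region including width effects and prove a sharp upper bound on the flavor violating signal, valid for any number of scalars. If the second doublet does not couple to quarks, the bound replaces the usual linear relation between collider and low-energy rates by a square-root law. We then show that $h\to\tau\mu$, $h\to\tau e$ and $h\to e\mu$ can saturate their limits simultaneously while respecting all low-energy bounds. With one extra singlet and a softly broken lepton triality, this happens with $\BR(\mu\to e\gamma)$ estimated below $10^{-19}$.
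\end{abstract}

\tableofcontents

\section{Introduction}

A Higgs boson decay into two charged leptons of different flavor would be unambiguous evidence of physics beyond the Standard Model (SM). The main obstacle to Higgs lepton flavor violation (HLFV) is that the same couplings induce rare muon and tau processes.

For $h\to\tau\mu$ this obstacle is mild. As shown in \cite{AV} and reviewed in \cite{Vicente}, the type-III 2HDM reaches the LHC limit in agreement with $\tau\to\mu\gamma$. The $e\mu$ channel was set aside in \cite{Vicente}, because an isolated Higgs boson with an observable $e\mu$ rate exceeds the $\mu\to e\gamma$ bound by several orders of magnitude \cite{BEI,HKZ}. Muon processes also restrict the product of the $\tau\mu$ and $\tau e$ rates \cite{BEI,HKZ,Dorsner}.

These constraints weaken when a second scalar $H$ lies close to 125 GeV. The cancellation between $h$ and $H$ in radiative decays was noted in \cite{DG}, and degenerate scalars were proposed as the source of a $\tau\mu$ signal in \cite{DK}. The closest work to ours is \cite{PJSU}, which identified the blind spot of $\mu\to e\gamma$ and $\mu-e$ conversion at $m_H\to m_h$ and showed that $e\mu$ resonance searches are competitive around it. That analysis has one flavor violating channel and treats the two scalars as separate narrow resonances. As we will see, this approximation predicts a finite signal even when a symmetry forbids it. It therefore cannot tell how far collider and low-energy rates can be separated.

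We answer this question and obtain three results:
\begin{itemize}
\item A sharp bound on the signal of any number of overlapping resonances, Eq.~\eqref{eq:main}.
\item The smallest tree-level $\mu-e$ conversion amplitude compatible with a given signal in a 2HDM whose second doublet does not couple to quarks, Eq.~\eqref{eq:sqrt}.
\item Explicit parameter points at which all three HLFV channels are at their limits, Tab.~\ref{tab:pred}.
\end{itemize}
Several tools are borrowed. Overlapping resonances are described with the standard propagator matrix \cite{Pilaftsis,CDD}, applied to a degenerate singlet in \cite{SY}. The idea that collider flavor violation depends on $\Delta m/\Gamma$, while rare decays depend on $\Delta m/m$, comes from slepton oscillations \cite{ACFH}. Lepton triality is due to \cite{Ma}, and its breaking was used for non-resonant $h\to\tau\mu$ in \cite{Campos,Heeck}.

Sec.~\ref{sec:exp} collects the experimental input. The general bound is proved in Sec.~\ref{sec:gen} and applied to the 2HDM in Sec.~\ref{sec:2HDM}. The triality model is presented in Sec.~\ref{sec:Z3}, and Sec.~\ref{sec:sum} summarizes the results and their limitations. Formulas for the low-energy rates are given in the Appendix.

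\section{Experimental status}\label{sec:exp}

The LHC searches constrain
\begin{equation}
P_f=\frac{\sigma(pp\to f\ \text{near 125 GeV})}{\sigma_{\rm SM}(pp\to h)}\,,\qquad f=\tau\mu,\ \tau e,\ e\mu\,,
\end{equation}
summed over both charge assignments. This ratio is reported as $\BR(h\to f)$. Since the mass resolution is at best of order 1 GeV, it includes every scalar in that window. As targets we take the tightest limits listed in the compilations \cite{Sriling,Dev},
\begin{equation}\label{eq:targets}
P_{\tau\mu}=0.9\times10^{-3},\qquad P_{\tau e}=1.2\times10^{-3},\qquad P_{e\mu}=3.0\times10^{-5}\,.
\end{equation}
Low-energy bounds and future sensitivities \cite{Vicente,Dev} are shown in Tab.~\ref{tab:pred}. We use $m_h=125.1$ GeV, $\Gamma_h=4.1$ MeV and $v=246.2$ GeV.

For an isolated Higgs boson with couplings $g_{ij}\,\bar e_{Li}e_{Rj}h+\hc$, the signal $P_{ij}$ equals
\begin{equation}\label{eq:B}
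B_{ij}=\frac{m_h}{8\pi\Gamma_h}\left(|g_{ij}|^2+|g_{ji}|^2\right)\,.
\end{equation}
Ref.~\cite{HKZ} found that $\BR(\mu\to e\gamma)=2.4\times10^{-12}$ corresponds to $(|g_{e\mu}|^2+|g_{\mu e}|^2)^{1/2}=3.6\times10^{-6}$. Together with the tree-level scalar contribution to the conversion ratio in aluminum (see the Appendix), this gives
\begin{equation}\label{eq:single}
\BR(\mu\to e\gamma)\simeq1.5\times10^{-4}\,B_{e\mu}\,,\qquad R^S_{\rm Al}\simeq5.2\times10^{-7}\,B_{e\mu}\,.
\end{equation}
The MEG II bound then requires $P_{e\mu}\lesssim10^{-9}$ for an isolated Higgs boson.

\section{Model-independent considerations}\label{sec:gen}

\subsection{A bound for any number of scalars}

Consider any finite number of real neutral scalars with masses close to $m_h$. Let $|0\rangle$ be the radial mode of the doublet that carries the vacuum expectation value. Near the resonance, with $s=(m_h+E)^2$, the propagator matrix is proportional to \cite{Pilaftsis,CDD}
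\begin{equation}
G(E)=(E-\mathcal H)^{-1}\,,\qquad \mathcal H=\mathcal M-\tfrac{i}{2}\,\Gamma\,,
\end{equation}
with $\mathcal M$ and $\Gamma$ Hermitian. We neglect corrections of the order of the widths and splittings over $m_h$, and the variation of the widths across the resonance. The results of this section are otherwise exact.

We assume that only $|0\rangle$ is singly produced and that only $|0\rangle$ decays to the SM Higgs channels:
\begin{equation}\label{eq:Gamma}
\Gamma=\Gamma_h|0\rangle\langle0|+\sum_f\Gamma_f\,,\qquad \Gamma_f\ge0\,,\qquad\Gamma_f|0\rangle=0\,.
\end{equation}
The sum runs over all non-standard channels, flavor violating or not. The matrix $\mathcal M$ is arbitrary. We define the mixing strength and the summed partial widths by
\begin{equation}
\epsilon^2=\sum_{a\ne0}|\mathcal M_{a0}|^2\,,\qquad\gamma_f=\tr\Gamma_f\,.
\end{equation}

Integrating the line shape and using Parseval's theorem, one has
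\begin{equation}\label{eq:W}
P_f=\int\frac{dE}{2\pi}\,\langle0|G^\dagger\Gamma_fG|0\rangle=\tr(\Gamma_fW)\,,\qquad W=\int_0^\infty dt\,\psi\psi^\dagger\,,
\end{equation}
where $\psi(t)=e^{-i\mathcal Ht}|0\rangle$. The time integral converges. Indeed, an eigenvector of $\mathcal H$ with real eigenvalue is annihilated by $\Gamma$. It is then orthogonal to $|0\rangle$ and is also an eigenvector of $\mathcal H^\dagger$. Hence $\psi$ stays in the invariant subspace orthogonal to all such vectors, where every mode decays exponentially.

Integrating $d(\psi\psi^\dagger)/dt$ gives the Lyapunov equation
\begin{equation}\label{eq:Lyap}
i[\mathcal M,W]+\tfrac12\{\Gamma,W\}=|0\rangle\langle0|\,.
\end{equation}
Let $P=\sum_fP_f$, and let $w$ be the vector with entries $W_{a0}$, $a\neq0$. We need three consequences of Eq.~\eqref{eq:Lyap}.
\begin{itemize}
\item Its trace gives
\begin{equation}\label{eq:c1}
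\Gamma_hW_{00}=1-P\,.
\end{equation}
Thus all SM channels are rescaled by the common factor $1-P$, however large the mixing angles are.
\item Its $00$ entry, combined with Eq.~\eqref{eq:c1}, gives
\begin{equation}\label{eq:c2}
P=i[\mathcal M,W]_{00}=-2\,\text{Im}\sum_{a\ne0}\mathcal M_{a0}^*W_{a0}\le2\epsilon\,|w|\,.
\end{equation}
\item Multiplying it by $W$ and taking the trace removes the commutator. This leaves $W_{00}=\tr(\Gamma W^2)$, that is
\begin{equation}\label{eq:c3}
W_{00}=\Gamma_h\left(W_{00}^2+|w|^2\right)+\sum_f\tr(\Gamma_fW^2)\,.
\end{equation}
\end{itemize}
The Cauchy--Schwarz inequality for the matrices $\Gamma_f^{1/2}$ and $\Gamma_f^{1/2}W$ gives $\tr(\Gamma_fW^2)\ge P_f^2/\gamma_f$. Inserting this and Eqs.~\eqref{eq:c1} and \eqref{eq:c2} into Eq.~\eqref{eq:c3}, we find
\begin{equation}\label{eq:master}
P(1-P)\ \ge\ \frac{\Gamma_h^2}{4\epsilon^2}\,P^2+\sum_f\frac{\Gamma_h}{\gamma_f}\,P_f^2\,.
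\end{equation}
We now keep one term of the sum, use $x^2+y^2\ge2xy$ and divide by $P$. The result is
\begin{equation}\label{eq:main}
\boxed{\ \frac{P_f}{1-P}\ \le\ \frac{\epsilon\,\sqrt{\gamma_f}}{\Gamma_h^{3/2}}\ }
\end{equation}
The cases with $\epsilon$, $\gamma_f$ or $P$ equal to zero are trivial. The bound does not depend on the number of scalars, their splittings or their other decay modes. We show next that its coefficient cannot be lowered.

\subsection{Exact solution for two scalars}

For two states we write
\begin{equation}
\mathcal M=\begin{pmatrix}0&\epsilon\\ \epsilon&\Delta\end{pmatrix},\qquad \Gamma=\text{diag}(\Gamma_h,\gamma)\,,\qquad\gamma=\sum_f\gamma_f\,,\qquad\Gamma_t=\Gamma_h+\gamma\,.
\end{equation}
The off-diagonal entry of Eq.~\eqref{eq:Lyap} gives $w=-i\epsilon\,(W_{00}-W_{11})/(i\Delta+\Gamma_t/2)$. The equality in Eq.~\eqref{eq:c2} then becomes $P=k\,(W_{00}-W_{11})$, with $k$ defined below. Since $W_{00}=(1-P)/\Gamma_h$ and $W_{11}=P/\gamma$,
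\begin{equation}\label{eq:two}
\frac1P=1+\frac{\Gamma_h}{\gamma}+\frac{\Gamma_h}{k}\,,\qquad k=\frac{\epsilon^2\,\Gamma_t}{\Delta^2+\Gamma_t^2/4}\,,\qquad P_f=\frac{\gamma_f}{\gamma}\,P\,.
\end{equation}
This is the two-level transfer efficiency familiar from exciton transport \cite{CS}.

Adding the two mass eigenstates incoherently, with the rates of \cite{PJSU}, gives Eq.~\eqref{eq:two} without the term $\Gamma_t^2/4$. At $\Delta=0$ that approximation yields $P=\gamma/\Gamma_t$ for every $\epsilon\neq0$. The signal would then survive the limit $\epsilon\to0$, in which the second state cannot be produced.

Now choose
\begin{equation}\label{eq:opt}
\Delta=0\,,\qquad\gamma=k=\frac{2P}{1-P}\,\Gamma_h\,,
\end{equation}
which solves Eq.~\eqref{eq:two} for any $0<P<1$. For a single channel, the ratio of the two sides of Eq.~\eqref{eq:main} is $[(1-P)/(1+P)]^{1/2}$. The bound is therefore sharp as $P\to0$, and it is saturated to about one part in $10^3$ or better for the rates in Eq.~\eqref{eq:targets}.

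If the second state $|1\rangle$ is part of a doublet, it is also produced in pairs. Let $b$ be the probability that an initial $|1\rangle$ ends in a non-standard channel, and let $W'$ solve Eq.~\eqref{eq:Lyap} with source $|1\rangle\langle1|$. The solution is unique because $\Gamma>0$, and the unit matrix solves the equation with source $\Gamma$. Therefore $\Gamma_hW+\gamma W'=\mathbf 1$, and
\begin{equation}
b=\gamma W'_{11}=1-\frac{\Gamma_h}{\gamma}\,P\,.
\end{equation}
With Eq.~\eqref{eq:two}, this gives $\gamma_f=\Gamma_hP_f/(1-b)$ and $k=\Gamma_hP/(b-P)$. We arrive at the identity
\begin{equation}\label{eq:ident}
\frac{4\epsilon^2\gamma_f}{\Gamma_h^3}=\frac{P_f\,P}{(1-b)(b-P)}\ \frac{\Gamma_t}{\Gamma_h}\left(1+\frac{4\Delta^2}{\Gamma_t^2}\right).
\end{equation}
The left-hand side will turn out to control the low-energy rates. Eq.~\eqref{eq:ident} gives their exact increase when the masses are detuned, or when $b$ is lowered to avoid multilepton events.

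\section{HLFV in the 2HDM}\label{sec:2HDM}

\subsection{Model basics}

We work in the Higgs basis \cite{DH}, in the notation of \cite{Vicente}. The neutral components of the doublets are $(v+\phi_1^0+iG^0)/\sqrt2$ and $(\phi_2^0+iA)/\sqrt2$. The potential, with real parameters and $\Lambda_7=0$, can be written as
\begin{align}
\mathcal V={}&\frac{\Lambda_1}{2}x^2+M_{22}^2\,\varphi_2^\dagger\varphi_2+\frac{\Lambda_2}{2}(\varphi_2^\dagger\varphi_2)^2+\Lambda_3(\varphi_1^\dagger\varphi_1)(\varphi_2^\dagger\varphi_2)\nonumber\\
&+\Lambda_4|z|^2+\Lambda_5\,\text{Re}\,z^2+2\Lambda_6\,x\,\text{Re}\,z\,,
\end{align}
where $x=\varphi_1^\dagger\varphi_1-v^2/2$ and $z=\varphi_1^\dagger\varphi_2$. One has $m_{H^+}^2=M_{22}^2+\Lambda_3v^2/2$ and $m_A^2=m_{H^+}^2+(\Lambda_4-\Lambda_5)v^2/2$. The CP-even mass matrix in the basis $(\phi_1^0,\phi_2^0)$ is
\begin{equation}
M^2=\begin{pmatrix}\Lambda_1v^2&\Lambda_6v^2\\ \Lambda_6v^2&m_A^2+\Lambda_5v^2\end{pmatrix}.
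\end{equation}

The doublet $\varphi_1$ has the SM Yukawa couplings. As in \cite{PJSU}, $\varphi_2$ couples only to leptons, through $-\mathcal L\supset\rho_{ij}\,\bar\ell_i\,e_j\,\varphi_2+\hc$, and $\rho$ has zero diagonal in the mass basis. Unlike \cite{Vicente}, we do not take $\rho$ to be Hermitian.

When $m_H\simeq m_h$ and $A$ is heavier, Eq.~\eqref{eq:Gamma} holds with $|0\rangle=\phi_1^0$ and $|1\rangle=\phi_2^0$. The parameters of Sec.~\ref{sec:gen} are
\begin{equation}\label{eq:dict}
\epsilon=\frac{|\Lambda_6|v^2}{2m_h}\,,\qquad\Delta=\frac{m_A^2+(\Lambda_5-\Lambda_1)v^2}{2m_h}\,,\qquad\gamma_{ij}=\frac{m_h}{16\pi}\left(|\rho_{ij}|^2+|\rho_{ji}|^2\right).
\end{equation}
Beyond tree level, these are understood as on-shell quantities.

\subsection{$\mu\to e$ transitions in the 2HDM}\label{sec:low}

At low energies, scalar exchange between the lepton current and a quark is proportional to $(M^2)^{-1}_{21}=-\Lambda_6v^2/(m_h^2m_H^2)$. It is identical to the exchange of an isolated Higgs boson with couplings
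\begin{equation}
g^{\rm low}_{ij}=-\frac{\rho_{ij}}{\sqrt2}\,\frac{\Lambda_6v^2}{m_H^2}\,.
\end{equation}
Inserting these in Eq.~\eqref{eq:B} defines
\begin{equation}\label{eq:Blow}
B^{\rm low}_f=\frac{\gamma_f}{\Gamma_h}\left(\frac{2\epsilon}{m_h}\right)^2=\frac{\Gamma_h^2}{m_h^2}\ \frac{4\epsilon^2\gamma_f}{\Gamma_h^3}\,.
\end{equation}
The scalar conversion ratio $R^S_{\rm Al}$ is given by Eq.~\eqref{eq:single} with $B_{e\mu}\to B_{e\mu}^{\rm low}$. Eq.~\eqref{eq:main} now reads
\begin{equation}\label{eq:sqrt}
\boxed{\ \frac{P_f}{1-P}\ \le\ \frac{m_h}{2\Gamma_h}\sqrt{B^{\rm low}_f}\ \simeq\ 1.5\times10^{4}\,\sqrt{B_f^{\rm low}}\ }
\end{equation}
and it is saturated at the point \eqref{eq:opt}. This replaces the relation $P_f=B_f$ of an isolated Higgs boson. For $P_{e\mu}=3\times10^{-5}$, the smallest possible value of $B^{\rm low}_{e\mu}$ is $4\times10^{-18}$. This is thirteen orders of magnitude below the isolated case, but it is not zero.

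The general bound also covers a complex potential with all three neutral scalars at 125 GeV. In that case $\epsilon$ and $|g^{\rm low}|$ are unchanged to leading order in the splittings, while $\gamma_f$ is doubled. Eq.~\eqref{eq:sqrt} then holds with an extra factor of $\sqrt2$ on the right.

Loop corrections do not undo the suppression. Suppose that $\rho_{\tau e}=\rho_{e\tau}=0$. At $\Lambda_6=0$ the transformation
\begin{equation}\label{eq:parity}
\varphi_2\to-\varphi_2\,,\qquad(\ell_\mu,\mu_R)\to-(\ell_\mu,\mu_R)
\end{equation}
is an exact symmetry. The amplitudes for $\mu\to e\gamma$, $\mu\to eee$, $\mu-e$ conversion and $\tau\to\mu\gamma$ are therefore odd in $\Lambda_6$ at every loop order. No neutral scalar can go on shell in these processes. A mass insertion thus adds a factor $\Lambda_6v^2/(Q^2+m_h^2)$, with $Q$ Euclidean, and never a factor $1/\Delta$ or $1/\Gamma_h$. The same argument with $\mu\leftrightarrow e$ applies if $\rho_{\tau\mu}=\rho_{\mu\tau}=0$.

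The leading term of the radiative rate consequently has the form
\begin{equation}\label{eq:kappa}
\BR(\mu\to e\gamma)\simeq1.5\times10^{-4}\,\kappa^2\,B^{\rm low}_{e\mu}\,,
\end{equation}
where $\kappa$ is a ratio of two-loop functions that is regular at $\Delta=0$. For example, take the Barr--Zee approximation \cite{CHK,DG} used in \cite{Vicente}, with $F(m_h^2)$ the loop function of an isolated Higgs boson. The amplitude is proportional to $\Lambda_6v^2\,[F(m_h^2)-F(m_H^2)]/(m_h^2-m_H^2)$, so that $\kappa=-d\ln F/d\ln m_h^2$.

The complete two-loop result \cite{Altm} also involves $A$ and $H^\pm$. We have not evaluated it, and we keep $\kappa$ explicit. Power counting gives $|\kappa|\sim1$. With this estimate, the MEG II bound limits the right-hand side of Eq.~\eqref{eq:sqrt} only to about $0.5$.

\subsection{HLFV phenomenology}\label{sec:pheno}

We choose the scalar parameters
\begin{equation}
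M_{22}=m_h\,,\quad\Lambda_1=0.258\,,\quad\Lambda_2=1\,,\quad\Lambda_3=-2\Lambda_4=-2\Lambda_5=4.76\,.
\end{equation}
They give $\Delta=0$ and $m_A=m_{H^+}=400$ GeV. All couplings are below $4\pi$, and the one-loop $T$ parameter vanishes because $m_A=m_{H^+}$. Apart from the tiny $\Lambda_6$ term, the potential is a sum of non-negative pieces, since the mixed quartics combine into $\Lambda_3[\,|\varphi_1|^2|\varphi_2|^2-(\text{Re}\,z)^2\,]$.

The optimum \eqref{eq:opt} has $b\simeq1/2$, which would turn electroweak pair production into a multilepton signal \cite{PJSU}. We take instead $\epsilon=\Gamma_h/2$. Solving Eq.~\eqref{eq:two} for the targets \eqref{eq:targets} gives
\begin{equation}\label{eq:A}
\Lambda_6=8.5\times10^{-6},\quad\rho_{\tau\mu}=1.22\times10^{-3},\quad\rho_{\tau e}=1.41\times10^{-3},\quad\rho_{e\mu}=2.23\times10^{-4},
\end{equation}
with all other entries of $\rho$ equal to zero. This defines point A$_3$. It has $b=0.4\%$, $1-P=0.998$ and $B^{\rm low}_{e\mu}=3.2\times10^{-14}$. Point A$_2$ is obtained by setting $\rho_{\tau e}=0$. It saturates the $\tau\mu$ and $e\mu$ limits and is protected by the parity \eqref{eq:parity}.

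\begin{table}[tb]
\centering\small
\begin{tabular}{cccccc}
\toprule
 & Bound & Future & A$_2$ & A$_3$ & T\\
\midrule
At LHC limit & & & $\tau\mu$, $e\mu$ & all three & all three\\
$\mu\to e\gamma$ & $1.5\times10^{-13}$ & $6\times10^{-14}$ & $5\times10^{-18}\kappa^2$ & $3\times10^{-16}$ & $4\times10^{-20}\kappa^2$\\
$\mu\to eee$ & $1.0\times10^{-12}$ & $10^{-16}$ & $3\times10^{-20}\kappa^2$ & $<10^{-16}$ & $3\times10^{-22}\kappa^2$\\
$R_{\rm Au}$ & $7\times10^{-13}$ & & $\lesssim8\times10^{-20}$ & $<10^{-15}$ & $\lesssim7\times10^{-22}$\\
$R_{\rm Al}$ & & $10^{-15}$--$10^{-18}$ & $\lesssim6\times10^{-20}$ & $(1\text{--}4)\times10^{-16}$ & $\lesssim5\times10^{-22}$\\
\bottomrule
\end{tabular}
\caption{Muon observables at the 2HDM points A$_2$ and A$_3$ and at the triality point T. Entries without an explicit $\kappa$ assume $|\kappa|\le1$. Upper values of the conversion ratios correspond to constructive interference.}
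\label{tab:pred}
\end{table}

At point A$_3$ the parity is broken by $\rho_{\tau e}$, and $\mu\to e$ transitions receive a one-loop contribution proportional to $\xi=\rho_{\tau e}^*\rho_{\tau\mu}=1.7\times10^{-6}$. We have chosen both couplings to involve right-handed light leptons, so this term has no $m_\tau/m_\mu$ enhancement. The same choice underlies the product bound of \cite{Dorsner}. The contribution is evaluated in the Appendix.

The results are shown in Tab.~\ref{tab:pred}. At A$_3$ all three HLFV channels are at their limits, every muon rate is more than two orders of magnitude below its bound, and conversion in aluminum is within reach of upcoming experiments. To violate the present $\mu\to e\gamma$ bound at either point one would need $|\kappa|\gtrsim170$. Flavor violating tau decays have branching ratios below $10^{-13}$, and the muonium--antimuonium coupling is of order $10^{-7}G_F$.

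Two collider effects of the light doublet must be kept in mind.
\begin{itemize}
\item The $H^\pm$ loop adds about $\Lambda_3v^2/(6m_{H^+}^2)=0.30$ to the SM $h\to\gamma\gamma$ amplitude of $-6.5$. The signal strength becomes $0.91$, in some tension with the measured $1.04\pm0.10$ and $1.12\pm0.09$ \cite{gg}.
\item Electroweak pair production, followed by $A\to Z\phi_2^0$ and $H^\pm\to W^\pm\phi_2^0$, yields Higgs-like pairs with vector bosons. We have not recast the corresponding searches.
\end{itemize}
Both effects are absent in the model of the next section.

\section{2HDMs, lepton triality and HLFV}\label{sec:Z3}

A parity can protect only two of the three channels, since three flavors cannot have pairwise opposite signs. A $\mathbb Z_3$ symmetry \cite{Ma} can protect all of them. We add a complex singlet $S$ and, with $\omega=e^{2\pi i/3}$, assign the charges
\begin{equation}
(e,\mu,\tau)\sim(1,\omega^2,\omega)\,,\qquad\varphi_2\sim\omega\,,\qquad S\sim\omega\,.
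\end{equation}
The quarks and $\varphi_1$ are neutral. The allowed Yukawa couplings of $\varphi_2$ are exactly $\rho_{e\mu}$, $\rho_{\mu\tau}$ and $\rho_{\tau e}$, so the structure assumed in Sec.~\ref{sec:2HDM} now follows from the symmetry. We take
\begin{equation}
\mathcal V=\frac{\Lambda_1}{2}x^2+\left|M\varphi_2-\zeta S\varphi_1\right|^2+m_0^2|S|^2+\lambda_S|S|^4+\frac{\Lambda_2}{2}(\varphi_2^\dagger\varphi_2)^2+2a\,x\,\text{Re}\,S\,,
\end{equation}
with positive quartic couplings. Only the soft term $a$ breaks $\mathbb Z_3$. For $a^2<\Lambda_1m_0^2/2$ the potential is non-negative, and its global minimum is at $x=0$, $\varphi_2=0$, $S=0$.

For $M\gg v$, the spectrum contains a heavy doublet and one light complex scalar
\begin{equation}
\sigma=\cos\chi\,S+\sin\chi\,\varphi_2^0\,,\qquad\sin\chi\simeq\frac{\zeta v}{\sqrt2M}\,,\qquad m_\sigma\simeq m_0\,.
\end{equation}
We set $m_\sigma=m_h$. The imaginary part of $\sigma$ does not mix with the other light states. Its real part and $\phi_1^0$ form the two-state system of Sec.~\ref{sec:gen}, with
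\begin{equation}
\epsilon=\frac{a\,v\cos\chi}{\sqrt2\,m_h}\,,\qquad\gamma_{ij}=\frac{m_h}{16\pi}\sin^2\chi\,|\rho_{ij}|^2\,.
\end{equation}
Eq.~\eqref{eq:Blow} holds up to corrections of order $m_h^2/M^2$.

All radiative decays $\ell_i\to\ell_j\gamma$, as well as $\mu\to eee$ and $\mu-e$ conversion, change the $\mathbb Z_3$ charge. They vanish to all orders at $a=0$, and no analogue of the $\xi$ term exists. By the argument of Sec.~\ref{sec:low}, their amplitudes are suppressed by $\epsilon/m_h$. Eq.~\eqref{eq:kappa} applies again, with a different coefficient $\kappa$.

Since $\sigma$ is mostly a singlet, it is hardly produced in pairs and we can use the optimum \eqref{eq:opt}. For $M=2$ TeV and $\sin\chi=0.03$, which corresponds to $\zeta=0.34$, the targets \eqref{eq:targets} are reached at point T:
\begin{equation}
a=9.6\times10^{-5}\ \text{GeV}\,,\quad\rho_{\mu\tau}=0.057\,,\quad\rho_{\tau e}=0.066\,,\quad\rho_{e\mu}=0.0105\,.
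\end{equation}
Here $\epsilon=0.13$ MeV and
\begin{equation}
B_{e\mu}^{\rm low}\simeq4\,P\,P_{e\mu}\,\frac{\Gamma_h^2}{m_h^2}=2.8\times10^{-16}\,.
\end{equation}
By Eq.~\eqref{eq:ident}, this is the minimum for two states and the given signals, up to a relative correction of order $P$. For $|\kappa|\lesssim1$, all muon rates in Tab.~\ref{tab:pred} are more than three orders of magnitude below the planned sensitivities. Reaching the present $\mu\to e\gamma$ bound would require $|\kappa|\simeq1900$.

The remaining constraints are easily met:
\begin{itemize}
\item The triality-preserving decays $\tau^-\to\mu^+e^-e^-$ and $\tau^-\to e^+\mu^-\mu^-$ have branching ratios below $2\times10^{-12}$ (see the Appendix).
\item The SM Higgs rates are multiplied by $0.998$, and the 2 TeV doublet decouples from $h\to\gamma\gamma$ and from electroweak precision data.
\item The $Z\sigma\sigma^*$ coupling is suppressed by $\sin^2\chi\simeq10^{-3}$, and the $h\sigma\sigma^*$ coupling is of order $\sin^2\chi\,m_h^2/v$.
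\end{itemize}

Ref.~\cite{Vicente} emphasizes that no flavor symmetry separates HLFV from the dipole transitions, because both obey the same selection rules. This remains true for an exact symmetry. On resonance, however, the symmetry breaking is measured in units of $\Gamma_h$ at the LHC and in units of $m_h$ at low energies. An approximate symmetry therefore does separate them.

\section{Summary and discussion}\label{sec:sum}

We have determined how far HLFV can be decoupled from low-energy flavor violation by scalars that overlap with the Higgs resonance. The bound \eqref{eq:main} holds for any number of states and is sharp. In the 2HDM it becomes the square-root law \eqref{eq:sqrt}, and the identity \eqref{eq:ident} describes all departures from the optimum. The conclusion of \cite{AV,Vicente} for $h\to\tau\mu$ then extends to all three channels at once. In the pure 2HDM this is subject to the two collider caveats of Sec.~\ref{sec:pheno}, which the triality model removes.

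The results have three further limitations. First, the mass coincidence is a tuning that no symmetry explains. It need not hold at the MeV level, since at fixed $P_f$ and $b$ the rates proportional to $B^{\rm low}$ grow as $1+4\Delta^2/\Gamma_t^2$. Eq.~\eqref{eq:kappa} gives $\BR(\mu\to e\gamma)\simeq10^{-14}\kappa^2$ for $|\Delta|=0.1$ GeV at the A points, and for $|\Delta|=1$ GeV at point T. Near the optimum, most flavor violating events come from the narrow pole that is mainly the new state. The LHC cannot distinguish them from decays of the Higgs boson.

Second, the lower limit on the conversion amplitude applies when the second doublet has no quark couplings. Such couplings can cancel the tree-level amplitude. So can a third doublet, for which Eq.~\eqref{eq:main} constrains only the product $\epsilon\sqrt{\gamma_f}$.

Third, the inequalities, the tree-level amplitudes and the selection rules have been derived, whereas the size of the two-loop coefficient $\kappa$ is an estimate. Compatibility with present data would survive an error of two orders of magnitude in it.

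A null result in all planned muon experiments would therefore not close any HLFV channel at the LHC.

\appendix
\section{Low-energy rates}

\paragraph{Conversion.} For each electron helicity, the conversion ratio is \cite{KKO}
\begin{equation}
R=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\left|C_S\,(S^p+S^n)+e^2A_1V^p+\frac{\delta g}{v^2}\left[V^n-(1-4s_W^2)V^p\right]+\frac{e}{8}A_2D\right|^2,
\end{equation}
up to relative signs, which we vary. Here $C_S=g^{\rm low}f_Nm_N/(v\,m_h^2)$, with $f_N\simeq0.30$. The coefficients $A_1$ and $A_2$ are the photon charge-radius and dipole form factors, and $\delta g$ is the flavor changing $Z$ coupling in units of $g/c_W$. The nuclear inputs are \cite{KKO}
\begin{center}
\begin{tabular}{ccccccc}
\toprule
& $D$ & $S^p$ & $S^n$ & $V^p$ & $V^n$ & $\Gamma_{\rm capt}$ [$10^6\,$s$^{-1}$]\\
\midrule
Al & 0.0362 & 0.0155 & 0.0167 & 0.0161 & 0.0173 & 0.705\\
Au & 0.189 & 0.0614 & 0.0918 & 0.0974 & 0.146 & 13.07\\
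\bottomrule
\end{tabular}
\end{center}
The $C_S$ term alone gives $R^S=5.2\times10^{-7}B^{\rm low}_{e\mu}$ in Al and $6.3\times10^{-7}B_{e\mu}^{\rm low}$ in Au.

The radiative rate is $\BR(\mu\to e\gamma)=48\pi^3\alpha|A_2|^2/G_F^2$. The dipole alone contributes $2.7\times10^{-3}$, $3.9\times10^{-3}$ and $6.1\times10^{-3}$ times this rate to $R_{\rm Al}$, $R_{\rm Au}$ and $\BR(\mu\to eee)$, respectively.

\paragraph{One-loop terms at point A$_3$.} The standard scalar--fermion loop functions \cite{HMTY}, in the limit of a light internal fermion, give
\begin{align}
A_1&=\frac{\xi}{96\pi^2}\left[\sum_{\phi=H,A}\frac{\ln(m_\phi^2/m_\tau^2)-4/3}{m_\phi^2}+\frac{1}{3m_{H^+}^2}\right]=9.4\times10^{-13}\ \text{GeV}^{-2}\,,\\
A_2&=-\frac{\xi}{192\pi^2}\left[\frac1{m_H^2}+\frac1{m_A^2}-\frac1{m_{H^+}^2}\right]=-5.8\times10^{-14}\ \text{GeV}^{-2}\,.
\end{align}
The two CP-even states act here as a single state $\phi_2^0$ of mass $m_H$.

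At zero momentum and for a massless tau, a loop of fields with definite weak isospin does not modify the $Z$ coupling, by the Ward identity. Only the mass splitting in the $ZHA$ vertex contributes, as in the flavor conserving case \cite{CK}. Up to a constant, the vertex function is
\begin{equation}
C_{00}(m_1,m_2)=-\frac14\,\frac{m_1^2\ln m_1^2-m_2^2\ln m_2^2}{m_1^2-m_2^2}\,.
\end{equation}
Subtracting the average of the two degenerate cases, we find
\begin{align}
|\delta g|&=\frac{|\xi|}{16\pi^2}\left|C_{00}(m_H,m_A)-\tfrac12C_{00}(m_H,m_H)-\tfrac12C_{00}(m_A,m_A)\right|\nonumber\\
&=\frac{|\xi|}{128\pi^2}\left[\frac{m_A^2+m_H^2}{m_A^2-m_H^2}\ln\frac{m_A^2}{m_H^2}-2\right]=1.1\times10^{-9}\,.
\end{align}
In aluminum, the $A_1$, $\delta g$ and $A_2$ terms have moduli $1.39$, $0.31$ and $0.08$ in units of $10^{-15}$ GeV$^{-2}$. This gives the range in Tab.~\ref{tab:pred}. These terms produce a right-handed electron, so they do not interfere with those proportional to $\rho_{e\mu}\Lambda_6$.

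The photonic contribution to the three-body decay is \cite{HMTY}
\begin{equation}
\BR(\mu\to eee)=\frac{3e^4}{8G_F^2}\left[A_1^2-4A_1A_2+A_2^2\left(\frac{16}{3}\ln\frac{m_\mu}{m_e}-\frac{22}{3}\right)\right]\simeq3\times10^{-17}\,.
\end{equation}
The $Z$ penguin changes the amplitude by at most about a quarter.

\paragraph{Tau decays.} An operator $C\,(\bar e_L\mu_R)(\bar e_R\tau_L)$ gives a branching ratio $\BR(\tau\to\mu\nu\bar\nu)\,|C|^2/(32G_F^2)$ \cite{KO}. At point T,
\begin{equation}
|C|=|\rho_{e\mu}\rho_{\tau e}|\left(\frac{\sin^2\chi}{m_h^2}+\frac{\cos^2\chi}{M^2}\right)=2.1\times10^{-10}\ \text{GeV}^{-2}\,,
\end{equation}
so that $\BR(\tau^-\to\mu^+e^-e^-)=1.8\times10^{-12}$. Replacing $\rho_{\tau e}$ by $\rho_{\mu\tau}$ gives $1.4\times10^{-12}$ for $\tau^-\to e^+\mu^-\mu^-$. At the A points, $|C|\sim|\rho_{e\mu}\rho_{\tau e}|/(2m_h^2)\sim10^{-11}$ GeV$^{-2}$ or smaller.

\end{document}
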